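\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,bm,cite,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\begin{document}

\title{Robust recovery and prediction of complex exponential signals from arbitrary convolution measurements in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A superposition of $R$ damped or undamped complex exponentials is the impulse response of a linear system of order $R$, and it is commonly observed through $N$ noisy samples of its convolution with an input. Fitting it to such data is a nonconvex low rank Hankel problem. We give a deterministic polynomial time algorithm that, for every input and every data vector, finds a model of order $O(R\ln^6(N/\epsilon))$ that fits as well as the best model of order $R$, up to a precision $\epsilon$. Under Gaussian noise its error in the response is optimal up to logarithmic factors. We also give a polynomial time online predictor whose regret against all linear dynamical systems of order $R$ and polynomially bounded gain is $O(R\ln^6N)$ on arbitrary bounded sequences. This is again optimal up to logarithmic factors, and the comparison class includes ARMA predictors and steady-state Kalman filters with complex poles on or arbitrarily near the unit circle. Neither result assumes randomness, incoherence, separation of the poles, or a stability margin. Both follow from a causal partition of unity, which shows that a model is nearly optimal as soon as its residual passes polynomially many local tests.
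\end{abstract}

\section{Introduction}

Sums of complex exponentials describe the free response of spin systems in NMR spectroscopy, of circuits and mechanical structures, and of finite dimensional linear systems in general. Consider the signal
\begin{equation}\label{eq:signal}
\hat x_t=\sum_{k=1}^R c_kz_k^t,\qquad |z_k|\le1,\qquad t=0,1,2,\ldots,
\end{equation}
and linear measurements $\bm b=\mathcal A\hat{\bm x}+\bm\eta$. The Hankel matrix $\bm H(\hat{\bm x})=[\hat x_{j+k}]$ has rank at most $R$, which leads to the problem
\begin{equation}\label{eq:rank}
\min_{\bm x}\ \mathrm{rank}(\bm H(\bm x))\qquad\mbox{subject to}\quad\|\mathcal A\bm x-\bm b\|_2\le\delta .
\end{equation}
Cai, Qu, Xu and Ye \cite{CQXY} proved that the nuclear norm relaxation of \eqref{eq:rank} recovers a signal of length $2N-1$ from $O(R\ln^2N)$ scaled Gaussian projections. In contrast to \cite{CC}, their theorem puts no separation or incoherence condition on the signal. It does rely on the randomness of $\mathcal A$, as do later developments such as \cite{SOF,WCXY}, and its authors point out the difficulty of treating arbitrary measurements.

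In many experiments $\mathcal A$ is imposed on us. The system is driven by an input $u_0,\ldots,u_{N-1}$, and one records a single response
\begin{equation}\label{eq:conv}
[\mathcal A\bm x]_t=\sum_{j=0}^t x_ju_{t-j},\qquad t=0,\ldots,N-1 .
\end{equation}
The input may be a shaped pulse, an instrument response, the output of a controller, or the past of the measured sequence itself. Such an $\mathcal A$ can be extremely ill conditioned and need not have any restricted isometry property. Finding low order models of linear systems is also the application for which the nuclear norm heuristic was proposed \cite{FHB,FPST}.

The basic question is whether \eqref{eq:rank} can be solved efficiently, and with an error governed by $R$ rather than $N$, when nothing is assumed about the input or about the positions of the $z_k$ in the closed unit disk. We show that it can, up to polylogarithmic factors in the rank and in the error. We then show that the same holds when each measurement has to be predicted before it is seen. The results bear on two lines of work.

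\begin{itemize}
\item {\bf System identification.} Least squares fitting of a model of order $R$ to \eqref{eq:conv} is the output error method, or the prediction error method when past outputs are among the inputs \cite{Ljung}. The objective has local minima. Known polynomial time guarantees typically use random inputs together with a stability margin \cite{OO}, a condition on the characteristic polynomial \cite{HMR}, or quantitative observability and controllability \cite{BLMY}. The Gaussian theorem of \cite{CQXY} was carried over to this problem in \cite{SOF}, with one independent experiment for each projection. When $\mathcal A$ is the identity, near optimal denoising without separation is due to Ostrovskii \cite{Ost}, following Juditsky and Nemirovski \cite{JN}; that bound has fewer logarithms than ours. Theorem \ref{thm:main} below holds for every input.

\item {\bf Prediction of linear dynamical systems.} Hazan, Singh and Zhang \cite{HSZ} obtained regret $\tilde O(\sqrt N)$, independent of the order, against systems with a symmetric transition matrix. Extensions to complex eigenvalues pay a multiple of the noise in the data \cite{HLSZZ} or confine the eigenvalues to a region around the real axis \cite{MH}. Polylogarithmic regret is known against ARMA predictors \cite{AHMS} and Kalman filters \cite{GLSZZ,TP}, with constants that blow up as the poles of the filter approach the unit circle. Rashidinejad, Jiao and Russell \cite{RJR} removed this dependence for real poles in a stochastic model, and showed that no small fixed set of linear features approximates all filters with complex poles. Exponential weights over a net of systems avoids these restrictions but takes time exponential in $R$. Theorem \ref{thm:online} gives regret $R\cdot\mathrm{polylog}(N)$ in polynomial time, for arbitrary bounded data and arbitrary poles in the closed disk. We are not aware of an earlier polynomial time method with regret even $\mathrm{poly}(R,\ln N)$ in this setting.
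\end{itemize}

The new ingredient is the partition of unity in Theorem \ref{thm:partition}, together with its use in Lemma \ref{lem:local}. The other tools are known. Laguerre models are standard in identification \cite{Wah}, and greedy selection of poles appears in \cite{QW}. Our counting of greedy steps is in the manner of \cite{Nat}. The quotient $Q(z)/Q(\rho z)$ is the notch filter of \cite{Neh}, and it plays a role related to that of the reproducing filters in \cite{JN,Ost}. The predictor combines defensive forecasting \cite{VTS} with the method of mixtures \cite{dlPKL,APS}.

Section \ref{sec:main} describes the model and states the two main theorems, and Section \ref{sec:proof} proves them. Section \ref{sec:ext} extends them to state space predictors and to frequency domain data.

\section{Model and Main Results}\label{sec:main}

Throughout, $N\ge2$, and $C$ denotes a universal constant whose value may change from line to line. We allow $p\ge1$ input channels. Thus $u_t\in\mathbb C^p$ is a column, $x_t\in\mathbb C^p$ is a row, and $\mathcal A\bm x\in\mathbb C^N$ is given by \eqref{eq:conv}. We write $|\cdot|$ for the Euclidean norm on $\mathbb C^p$, and $\|\bm u\|_2^2=\sum_t|u_t|^2$. Running times count operations in exact arithmetic, including the evaluation of elementary functions.

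Let $\mathfrak E_R$ be the set of sequences $\bm x=(x_t)_{t\ge0}$ such that
$$
\sum_{t\ge0}x_tz^t=\frac{P(z)}{\prod_{k=1}^R(1-z_kz)},\qquad |z_k|\le1,\qquad P\in\mathbb C[z]^p,\quad \deg P<R .
$$
The $z_k$ may coincide or vanish. For $p=1$, this set contains all signals \eqref{eq:signal}, and the Hankel matrices of its elements have rank at most $R$. We measure the size of a signal by its \emph{gain}
$$
\Gamma(\bm x)=\sum_{t\ge0}|x_t|e^{-t/(4N)} .
$$
The gain is finite on $\mathfrak E_R$ and is at most $5N\sup_t|x_t|$. Only its logarithm will matter.

Our reconstruction adds poles greedily from a fixed dictionary. Let $T$ be the power of two with $2N\le T<4N$, let $\varrho=1-1/T$, and let $\bm S=\varrho^{-1}\bm Z$, where $\bm Z$ is the $N\times N$ lower shift matrix. We identify $\bm x$ with the function $X(z)=\sum_tx_t(\varrho z)^t$. If $\bm u^{(c)}\in\mathbb C^N$ denotes the $c$-th input channel, then
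$$
\mathcal A\bm x=X(\bm S)\bm u:=\sum_{c}X_c(\bm S)\bm u^{(c)} .
$$
The dictionary is
$$
\mathfrak D=\left\{(1-1/a)e^{2\pi\imath k/a}~\big|~a=1,2,4,\ldots,T,\quad 0\le k<a\right\}.
$$
It has fewer than $8N$ elements. For a multiset $\mathfrak M$ of elements of $\mathfrak D$, put
$$
\mathfrak F(\mathfrak M)=\left\{\frac{P(z)}{\prod_{\mu\in\mathfrak M}(1-\mu z)}~\Big|~P\in\mathbb C[z]^p,\ \deg P\le|\mathfrak M|\right\},\qquad
E(\mathfrak M)=\min_{X\in\mathfrak F(\mathfrak M)}\|X(\bm S)\bm u-\bm b\|_2^2 .
$$
Computing $E(\mathfrak M)$ is a linear least squares problem. Since $|\mu|\le\varrho$ on $\mathfrak D$, each element of $\mathfrak F(\mathfrak M)$ represents a signal in $\mathfrak E_{|\mathfrak M|+1}$.

\medskip
\noindent{\bf Greedy algorithm} (parameters $K$ and $d_{\max}$). Start with $\mathfrak M=\emptyset$. While $|\mathfrak M|<K$, add to $\mathfrak M$ a number $d\in\{1,\ldots,d_{\max}\}$ of copies of one point $\mu\in\mathfrak D$, choosing $(\mu,d)$ to maximize the decrease of $E$ divided by $d$. Return the signal $\tilde{\bm x}$ that attains $E(\mathfrak M)$.

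\begin{theorem}\label{thm:main}
Let $1\le R\le N$ and $0<\epsilon\le1/2$. There are parameters $K$ and $d_{\max}$, depending only on $N,R,\epsilon$, for which the greedy algorithm runs in time polynomial in $N$, $p$ and $\ln(1/\epsilon)$ and returns
$$
\tilde{\bm x}\in\mathfrak E_{\tilde R},\qquad \tilde R\le CR\ln^6(N/\epsilon).
$$
Write $\Delta(\bm x)=\epsilon\left(\|\bm b\|_2^2+\Gamma(\bm x)^2\|\bm u\|_2^2\right)$. For every input $\bm u$, the following hold.
\begin{enumerate}
\item[(a)] For every $\bm b\in\mathbb C^N$ and every $\bm x\in\mathfrak E_R$,
$$
\|\mathcal A\tilde{\bm x}-\bm b\|_2^2\le\|\mathcal A\bm x-\bm b\|_2^2+\Delta(\bm x).
$$
\item[(b)] Let $\bm b=\mathcal A\hat{\bm x}+\bm\eta$, where $\hat{\bm x}\in\mathfrak E_R$ and $\bm\eta$ has i.i.d.\ circular complex Gaussian entries of variance $\sigma^2$. For every $\tau>0$, with probability at least $1-e^{-\tau}$,
$$
\|\mathcal A(\tilde{\bm x}-\hat{\bm x})\|_2^2\le C\sigma^2\left(pR\ln^7(N/\epsilon)+\tau\right)+2\Delta(\hat{\bm x}).
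$$
\end{enumerate}
\end{theorem}

If the data and the gain are bounded by a power of $N$, then $\epsilon=N^{-O(1)}$ makes $\Delta$ smaller than any prescribed power of $1/N$. In that case part (a) says that, whenever \eqref{eq:rank} has a feasible point in $\mathfrak E_R$, we find a point of rank $O(R\ln^6N)$ that is feasible up to this negligible amount. In part (b) the error is measured after applying $\mathcal A$, because an arbitrary input may leave some modes unexcited. The bound is optimal up to logarithms. Indeed, $\mathfrak E_R$ contains the $pR$-dimensional space of sequences supported on $\{0,\ldots,R-1\}$, and the minimax risk on that space is $\sigma^2pR$ if $\mathcal A$ is injective on it.

In the prediction problem the data are real and arrive one at a time. In round $t=0,\ldots,N-1$ we are given $u_t\in\mathbb R^p$ and a number $c_t$. We announce a prediction $v_t$, and then observe $b_t\in[c_t-1,c_t+1]$. Bounded outputs correspond to $c_t=0$, and outputs with bounded increments to $c_t=b_{t-1}$. The data may depend on the earlier predictions, and $b_t$ may depend on $v_t$. Let $H=\max_t\max(|u_t|,|c_t|)$.

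\begin{theorem}\label{thm:online}
There is a deterministic predictor, given only $N$ and $p$ in advance and running in time polynomial in $N$, $p$ and $\ln(2+H)$, such that for all data, all $R\ge1$ and all $\bm x\in\mathfrak E_R$,
$$
\sum_{t=0}^{N-1}(b_t-v_t)^2\le\|\bm b-\mathcal A\bm x\|_2^2+CpR\ln^6\big(N(1+H)(1+\Gamma(\bm x))\big).
$$
\end{theorem}

The factor $pR$ cannot be improved when $pR\le N$. To see this, let channel $c=0,\ldots,p-1$ carry one unit impulse at time $cR$. Choose $b_t=\pm1$ with $b_tv_t\le0$ for $t<pR$, and $b_t=0$ afterwards. The predictor loses at least $pR$, while a sequence supported on $\{0,\ldots,R-1\}$, of gain at most $N$, fits exactly.

The theorems have limits. They do not produce a model of order exactly $R$, they do not estimate the individual $z_k$, and they do not cover $|z_k|>1$. We have not optimized the powers of the logarithms or tested the algorithms numerically.

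\section{Proofs of Theorems \ref{thm:main} and \ref{thm:online}}\label{sec:proof}

Let $\bm v$ be a current fit and $\bm s=\mathcal A\bm x$ a competitor. We will split $\bm s-\bm v$ into pieces by causal filters that add up to nearly $1$. Causal filters are bounded on every initial time segment, so the pieces cannot be much larger than $\bm s-\bm v$, whatever the input is. This takes the place of a restricted isometry property. The filters depend on the unknown $\bm x$, but each piece will lie in a small space that is computable from $\bm u$, $\bm v$ and a single point of $\mathfrak D$.

\subsection{Causal filters and Laguerre spaces}

We write $\|\cdot\|_\infty$ for the supremum of $|\cdot|$ over the closed unit disk.

\begin{lemma}\label{lem:causal}
Let $F$, with values in $\mathbb C^p$, and $f_1,\ldots,f_m$, with values in $\mathbb C$, be analytic on the closed unit disk. Then, for all $\bm u$ and all $\bm v\in\mathbb C^N$,
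$$
\|F(\bm S)\bm u\|_2\le2\|F\|_\infty\|\bm u\|_2,\qquad
\sum_i\|f_i(\bm S)\bm v\|_2^2\le4\Big\|\sum_i|f_i|^2\Big\|_\infty\|\bm v\|_2^2 .
$$
\end{lemma}
\begin{proof}
The vector $f(\bm Z)\bm v$ consists of the first $N$ Taylor coefficients of $f(z)\sum_tv_tz^t$. By Parseval's identity, both inequalities hold for $\bm Z$ with constant $1$. With $\bm D=\mathrm{diag}(\varrho^t)$ we have $\bm S=\bm D^{-1}\bm Z\bm D$, $\|\bm D\|_2\le1$ and $\|\bm D^{-1}\|_2\le(1-N/T)^{-1}\le2$.
\end{proof}

For $|\mu|<1$, define the Blaschke factor and the Laguerre space
$$
B_\mu(z)=\frac{z-\bar\mu}{1-\mu z},\qquad
\mathfrak V(\mu,d)=\mathrm{span}\{1,B_\mu,\ldots,B_\mu^d\}=\left\{\frac{P(z)}{(1-\mu z)^d}~\Big|~\deg P\le d\right\}.
$$
The function $B_\mu$ maps the closed unit disk onto itself and has modulus at least $1$ outside it. We will use the identity
\begin{equation}\label{eq:identity}
|1-\rho\lambda z|^2-\rho|z-\bar\lambda|^2=(1-\rho|z|^2)(1-\rho|\lambda|^2),\qquad \rho\in\mathbb R,\quad\lambda,z\in\mathbb C .
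\end{equation}

If $\bm x\in\mathfrak E_R$, then $\|X\|_\infty\le\Gamma(\bm x)$ and
\begin{equation}\label{eq:X}
X(z)=\frac{P(z)}{\prod_{j=1}^R(1-\lambda_jz)},\qquad|\lambda_j|\le1-1/T,\qquad\deg P\le R .
\end{equation}
The main step of the paper is the following theorem.

\begin{theorem}\label{thm:partition}
There is a universal constant $C_0$ with the following property. Let $X$ be as in \eqref{eq:X} with $1\le R\le N$, and let $L\ge C_0\ln N$ be an integer. Then there are $m\le4N$ points $\mu_i\in\mathfrak D$, integers $1\le d_i\le10^4RL^2$, and functions $\alpha_i\in\mathfrak V(\mu_i,d_i)$ and $\beta_i\in\mathfrak V(\mu_i,d_i)^p$ such that
\begin{equation}\label{eq:size}
\sum_id_i\le CRL^4,\qquad\Big\|\sum_i|\alpha_i|^2\Big\|_\infty\le CL,
\end{equation}
\begin{equation}\label{eq:accuracy}
\Big\|1-\sum_i\alpha_i\Big\|_\infty\le2^{-L},\qquad\sum_i\|\beta_i-\alpha_iX\|_\infty\le2^{-L}\|X\|_\infty .
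\end{equation}
\end{theorem}

We prove it in the next two subsections, where $X$ and $L$ are fixed. We may assume that $L\ge2$ and $T3^{-L}\le1$.

\subsection{Notch filters on dyadic cells}

Write $\lambda_j=|\lambda_j|e^{2\pi\imath\theta_j}$ and $z=|z|e^{-2\pi\imath\theta(z)}$, with angles in $\mathbb R/\mathbb Z$. The angle of $0$ is taken to be $0$, and $\dist$ is the distance on $\mathbb R/\mathbb Z$. The distance from $1$ to a ray from the origin with argument $2\pi\phi$, $|\phi|\le1/2$, is $\sin\min(2\pi|\phi|,\pi/2)\ge2|\phi|$. Hence
\begin{equation}\label{eq:angle}
|1-\rho\lambda_jz|\ge2\dist(\theta(z),\theta_j)\qquad\mbox{for all }\rho\ge0,\ z\in\mathbb C .
\end{equation}

A \emph{cell of scale} $a\in\{1,2,4,\ldots,T\}$ is an arc $I=[k/a,(k+1)/a)$. We call it \emph{near} $z$ if $\dist(\theta(z),I)<1/a$, and \emph{far from} $z$ otherwise. At most three cells of each scale are near a given point. Let $n_I$ be the number of $j$ with $\theta_j\in I$, and let $B_I=\prod_{\theta_j\in I}B_{\lambda_j}$. If $n_I=0$, put $\Phi_I=1$. Otherwise put
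$$
\rho=1-\frac1{8Lan_I},\qquad \kappa=1-\frac1L,\qquad
F_I(z)=\prod_{\theta_j\in I}\frac{1-\lambda_jz}{1-\rho\lambda_jz},\qquad
\Phi_I=1-\left(\frac{1-F_I}{1-\kappa F_I}\right)^L .
$$
The filter $\Phi_I$ cancels the poles of $X$ that belong to $I$ and is almost equal to $1$ away from $I$. Its size is bounded however many poles lie in the cell.

\begin{lemma}\label{lem:notch}
Let $I$ be a cell of scale $a$ with $n_I\ge1$.
\begin{enumerate}
\item[(a)] If $|z|\le1+1/(16Lan_I)$, then $|\Phi_I(z)|\le3$ and $|(B_I\Phi_I)(z)|\le3$.
\item[(b)] If $|z|\le2$ and $I$ is far from $z$, or if $|z|\le1$ and $a=T$, then $|\Phi_I(z)-1|\le3^{-L}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The hypothesis implies $\rho|z|^2\le1$. Apply \eqref{eq:identity} with $(\lambda,z)$ replaced by $(1,\lambda_jz)$ and by $(\lambda_j,z)$. It shows that $|1-\lambda_jz|$ and $|z-\bar\lambda_j|$ are both at most $\rho^{-1/2}|1-\rho\lambda_jz|$. Since $\rho^{n_I}\ge\kappa$, we obtain
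$$
|F_I(z)|\le\kappa^{-1/2},\qquad|(B_IF_I)(z)|\le\kappa^{-1/2}.
$$
Let $h(w)=1-((1-w)/(1-\kappa w))^L$, so that $\Phi_I=h(F_I)$. For $|w|\le\kappa^{-1/2}$, the same identity gives $|h(w)|\le1+\kappa^{-L/2}\le3$. As $h(0)=0$, the Schwarz lemma gives $|h(w)|\le3\kappa^{1/2}|w|$ on this disk. Both bounds follow.

(b) Each factor of $F_I(z)$ differs from $1$ by $(1-\rho)|\lambda_jz|/|1-\rho\lambda_jz|$, and this is at most $(1-\rho)a$. In the first case we use \eqref{eq:angle}, and in the second we use $|\lambda_j|\le1-1/T$. Therefore $|1-F_I(z)|\le e^{1/(8L)}-1\le1/(4L)$ and $|1-\kappa F_I(z)|\ge3/(4L)$.
\end{proof}

\subsection{A causal partition of unity}

For a partition $\mathfrak P$ of the circle into cells, let $\Phi_{\mathfrak P}=\prod_{I\in\mathfrak P}\Phi_I$. Start from the single cell $I_*$ of scale $1$. Halve the cells one at a time, finishing each scale before starting the next, until all cells have scale $T$. If halving $I$ changes $\mathfrak P$ into $\mathfrak P'$, define
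$$
\psi_I=\Phi_{\mathfrak P'}-\Phi_{\mathfrak P}.
$$
Note that $\psi_I=0$ if $n_I=0$. The sum of the $\psi_I$ telescopes, so Lemma \ref{lem:notch}(b) at scale $T$ gives
\begin{equation}\label{eq:telescope}
\Big\|\Phi_{I_*}+\sum_I\psi_I-1\Big\|_\infty\le(1+3^{-L})^T-1\le2T3^{-L}.
\end{equation}

For a cell $I$ of scale $a<T$ with $n_I\ge1$, define a weighted count of the poles around $I$ by
$$
W_I=\sum_{j=1}^R\min\left(1,\frac3{a\dist(\theta_j,I)}\right),\qquad\mbox{so that}\quad 1\le W_I\le R .
$$
At a fixed scale, one index $j$ contributes at most a harmonic sum $C\ln N$ to $\sum_IW_I$. Summing over $j$ and over the scales, we get
\begin{equation}\label{eq:W}
\sum_IW_I\le CR\ln^2N .
\end{equation}
We will bound $\psi_I$ on a region that reaches further out of the unit disk around $I$, namely
$$
\mathfrak U_I=\left\{|z|\le1+\frac1{32LaR}\right\}\cup\left\{|z|\le1+\frac1{32LaW_I},\ \dist(\theta(z),I)\le\frac1a\right\}.
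$$
We refer to the two sets as the disk and the sector.

\begin{lemma}\label{lem:piece}
On $\mathfrak U_I$ the functions $\psi_I$ and $\psi_IX$ are analytic, and $|\psi_I|\le C$ and $|\psi_IX|\le C\|X\|_\infty$. At the points of $\mathfrak U_I$ from which $I$ is far, both bounds hold with an additional factor $3^{-L}$.
\end{lemma}
\begin{proof}
Let $\mathfrak Q$ be either $\mathfrak P$ or $\mathfrak P'$. Its cells have scale $a$ or $2a$. Fix $z\in\mathfrak U_I$. Put $W=R$ if $z$ is in the disk and $W=W_I$ otherwise, so that $|z|-1\le1/(32LaW)$.

At most six cells $J\in\mathfrak Q$ are near $z$, and each has $n_J\le W$. This is clear when $W=R$. When $z$ is in the sector, it holds because every point of $J$ is within $3/a$ of $I$. Thus Lemma \ref{lem:notch}(a) applies to the near cells and Lemma \ref{lem:notch}(b) to the far cells, and
$$
|\Phi_{\mathfrak Q}(z)|\le3^6(1+3^{-L})^T\le C .
$$
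For $|z|\le1$ this also gives $|\Phi_{\mathfrak Q}X|\le C\|X\|_\infty$.

Now let $|z|\ge1$. The function $X/\prod_jB_{\lambda_j}=P/\prod_j(z-\bar\lambda_j)$ is analytic outside the open unit disk, including at infinity. By the maximum principle,
$$
|\Phi_{\mathfrak Q}X|\le\|X\|_\infty\prod_{J\in\mathfrak Q}|B_J\Phi_J| .
$$
Each near cell contributes at most $3$, so it remains to bound the product of the $|B_J|$ over the far cells. By the triangle inequality through the point $1/\bar z$, we have $|z-\bar\lambda_j|\le2(|z|-1)+|1-\lambda_jz|$. With \eqref{eq:angle}, this gives
$$
|B_{\lambda_j}(z)|\le1+\frac{|z|-1}{\dist(\theta(z),\theta_j)} .
$$
If $\theta_j$ lies in a far cell, then $\dist(\theta(z),\theta_j)\ge1/(2a)$. If moreover $z$ is in the sector and $\dist(\theta_j,I)>3/a$, then $\dist(\theta(z),\theta_j)\ge\frac23\dist(\theta_j,I)$. In both the disk and the sector, the sum of $1/\dist(\theta(z),\theta_j)$ over the $\theta_j$ in far cells is therefore at most $2aW$. The product in question is at most $e^{2aW(|z|-1)}\le e$.

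We have shown that the rational functions $\Phi_{\mathfrak Q}$ and $\Phi_{\mathfrak Q}X$ are bounded on $\mathfrak U_I$ by $C$ and $C\|X\|_\infty$. In particular they have no poles there, and the first assertion follows. Finally, let $I_1,I_2$ be the halves of $I$. If $I$ is far from $z$, so are $I_1$ and $I_2$. Then $\psi_I=\Phi_{\mathfrak P}\,(\Phi_{I_1}\Phi_{I_2}/\Phi_I-1)$, and the last factor is $O(3^{-L})$ by Lemma \ref{lem:notch}(b).
\end{proof}

The next lemma approximates such functions with a single repeated pole. It uses the Hermite--Walsh interpolation formula \cite{Walsh}.

\begin{lemma}\label{lem:laguerre}
Let $I=[k/a,(k+1)/a)$ be as above, $\mu=(1-1/a)e^{2\pi\imath k/a}$ and $d=\lceil10^4L^2W_I\rceil$. Let $f$ be analytic on $\mathfrak U_I$, with scalar or vector values. Suppose that $|f|\le G$ on $\mathfrak U_I$, and that $|f|\le3^{-L}G$ at the points of $\mathfrak U_I$ from which $I$ is far. Then there is $f_d$, with components in $\mathfrak V(\mu,d)$, such that
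$$
\|f-f_d\|_\infty\le CLN^23^{-L}G .
$$
\end{lemma}
\begin{proof}
Let $\omega(z)=zB_\mu(z)^d$ and
$$
f_d(z)=\frac1{2\pi\imath}\int_{\partial\mathfrak U_I}\left(1-\frac{\omega(z)}{\omega(\zeta)}\right)\frac{f(\zeta)}{\zeta-z}\,d\zeta .
$$
For fixed $\zeta$, the polynomial $(1-\mu z)^d-z(z-\bar\mu)^d/\omega(\zeta)$ has degree at most $d+1$ and vanishes at $z=\zeta$. Hence the components of $f_d$ lie in $\mathfrak V(\mu,d)$. The contour has bounded length, and its distance from the unit disk is at least $1/(32LaR)$. Since $|\omega|\le1$ on the unit disk, Cauchy's formula gives
$$
\|f-f_d\|_\infty\le CLN^2\max_{\zeta\in\partial\mathfrak U_I}\frac{|f(\zeta)|}{|\omega(\zeta)|}.
$$
If $\zeta$ is not on the outer arc of the sector, then $I$ is far from $\zeta$ and $|\omega(\zeta)|\ge1$. If $\zeta$ is on the outer arc, then $|1-\mu\zeta|\le(1+4\pi)/a\le14/a$, and \eqref{eq:identity} with $\rho=1$ gives
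$$
|B_\mu(\zeta)|^2=1+\frac{(|\zeta|^2-1)(1-|\mu|^2)}{|1-\mu\zeta|^2}\ge1+\frac1{3136LW_I}.
$$
Thus $|\omega(\zeta)|\ge3^L$ on the outer arc. In both cases the ratio is at most $3^{-L}G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:partition}]
Let $f_1,\ldots,f_m$ be the function $\Phi_{I_*}$ together with the $\psi_I$ for which $n_I\ge1$. Then $m\le T<4N$. By Lemma \ref{lem:piece}, we may apply Lemma \ref{lem:laguerre} to $\psi_I$ and $\psi_IX$. By Lemma \ref{lem:notch}(a) and the maximum principle used above, we may also apply it to $\Phi_{I_*}$ and $\Phi_{I_*}X$ with the cell $I_*$, which is near every point. Let $\alpha_i$ and $\beta_i$ be the resulting approximations of $f_i$ and $f_iX$.

The bounds on the $d_i$ follow from $1\le W_I\le R$ and \eqref{eq:W}. By \eqref{eq:telescope} and Lemma \ref{lem:laguerre}, the two quantities in \eqref{eq:accuracy} are at most $CLN^33^{-L}$ and $CLN^33^{-L}\|X\|_\infty$. This proves \eqref{eq:accuracy} when $C_0$ is large. At a point of the unit disk, at most three $\psi_I$ of each scale exceed $C3^{-L}$, and these are bounded by $C$. Hence $\sum_i|f_i|^2\le C\ln N$ on the unit disk, and the same bound follows for $\sum_i|\alpha_i|^2$.
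\end{proof}

\subsection{Optimality condition based on local tests}

\begin{lemma}\label{lem:local}
In the setting of Theorem \ref{thm:partition}, let $\bm b,\bm v\in\mathbb C^N$ be arbitrary, and put
$$
\bm r=\bm b-\bm v,\qquad\bm w_i=\beta_i(\bm S)\bm u-\alpha_i(\bm S)\bm v .
$$
Suppose that $\nu,\xi\ge0$ satisfy
\begin{equation}\label{eq:test}
\re\langle\bm r,\bm w_i\rangle\le\sqrt{\nu d_i}\,\left(\|\bm w_i\|_2+\xi\right)\qquad\mbox{for all }i .
\end{equation}
Then, for a universal constant $C_1$,
$$
\|\bm b-\bm v\|_2^2-\|\bm b-X(\bm S)\bm u\|_2^2\le C_1\left(\nu RL^5+N\xi^2+2^{-L}\left(\|\bm r\|_2^2+\|X\|_\infty^2\|\bm u\|_2^2\right)\right).
$$
\end{lemma}
\begin{proof}
Let $\bm e=X(\bm S)\bm u-\bm v$, $\gamma=2^{-L}\|X\|_\infty\|\bm u\|_2$ and $D=\sum_id_i$. The left side of the conclusion equals $2\re\langle\bm r,\bm e\rangle-\|\bm e\|_2^2$. We have
$$
\bm w_i=\alpha_i(\bm S)\bm e+(\beta_i-\alpha_iX)(\bm S)\bm u .
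$$
By Lemma \ref{lem:causal}, \eqref{eq:size} and \eqref{eq:accuracy},
$$
\Big(\sum_i\|\bm w_i\|_2^2\Big)^{1/2}\le C\sqrt L\|\bm e\|_2+2\gamma,\qquad
\Big\|\bm e-\sum_i\bm w_i\Big\|_2\le2^{1-L}\|\bm e\|_2+2\gamma .
$$
Sum \eqref{eq:test} over $i$ and use the Cauchy--Schwarz inequality. With $g=C\sqrt{\nu DL}+2^{1-L}\|\bm r\|_2$, we obtain
$$
\re\langle\bm r,\bm e\rangle\le g\|\bm e\|_2+\sqrt{\nu D}\,(2\gamma+\sqrt m\,\xi)+2\gamma\|\bm r\|_2 .
$$Now use $2g\|\bm e\|_2-\|\bm e\|_2^2\le g^2$, bound the remaining products by sums of squares, and recall that $D\le CRL^4$ and $m\le4N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $L$ be the least integer with $L\ge C_0\ln N$ and $(C_1+1)2^{-L}\le\epsilon$. Take $d_{\max}=10^4RL^2$ and $K=\lceil C_1RL^6\rceil$. The final multiset has at most $K'=K+d_{\max}\le CRL^6$ elements. The algorithm solves $O(NKd_{\max})$ least squares problems, each with $N$ equations and at most $p(K'+1)$ unknowns. This proves the bounds on $\tilde R$ and on the running time.

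(a) Fix $\bm x\in\mathfrak E_R$ and apply Theorem \ref{thm:partition} to its function $X$. Consider one step of the algorithm. Let $Y\in\mathfrak F(\mathfrak M)$ attain $E(\mathfrak M)$, let $\bm v=Y(\bm S)\bm u$, and let $\nu$ be the maximal ratio found in this step. Let $\mathfrak M_i$ be $\mathfrak M$ with $d_i$ copies of $\mu_i$ added. The space $\mathfrak F(\mathfrak M_i)$ contains both $Y$ and $\beta_i-\alpha_iY$, and $\bm w_i=(\beta_i-\alpha_iY)(\bm S)\bm u$. Moving from $\bm v$ in the direction $\bm w_i$ shows that
$$
|\langle\bm r,\bm w_i\rangle|^2\le\big(E(\mathfrak M)-E(\mathfrak M_i)\big)\|\bm w_i\|_2^2\le\nu d_i\|\bm w_i\|_2^2 .
$$
So \eqref{eq:test} holds with $\xi=0$. Since $\|\bm r\|_2\le\|\bm b\|_2$, Lemma \ref{lem:local} gives $G(\mathfrak M)\le C_1\nu RL^5$, where
$$
G(\mathfrak M)=E(\mathfrak M)-\|\mathcal A\bm x-\bm b\|_2^2-C_12^{-L}\left(\|\bm b\|_2^2+\Gamma(\bm x)^2\|\bm u\|_2^2\right).
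$$
If the step adds $d$ elements, it decreases $G$ by $\nu d$. As long as $G$ is positive, its new value is thus at most $e^{-d/(C_1RL^5)}$ times the old one. Also, $G$ never increases and $G(\emptyset)\le\|\bm b\|_2^2$. At termination we therefore have $G\le e^{-L}\|\bm b\|_2^2$, which proves (a).

(b) Let $\bm e=\mathcal A(\tilde{\bm x}-\hat{\bm x})$. By (a), $\|\bm e\|_2^2\le2\re\langle\bm\eta,\bm e\rangle+\Delta(\hat{\bm x})$. For a multiset $\mathfrak M$, let $\mathcal P_{\mathfrak M}$ be the orthogonal projector onto the span of $\mathcal A\hat{\bm x}$ and of the vectors $Y(\bm S)\bm u$ with $Y\in\mathfrak F(\mathfrak M)$. Then
$$
\|\bm e\|_2^2\le4\max_{|\mathfrak M|\le K'}\|\mathcal P_{\mathfrak M}\bm\eta\|_2^2+2\Delta(\hat{\bm x}).
$$
There are at most $(8N)^{K'}$ such projectors. They do not depend on $\bm\eta$, and each has rank at most $q=p(K'+1)+1$. Thus $\mathsf E\exp(\|\mathcal P_{\mathfrak M}\bm\eta\|_2^2/(2\sigma^2))\le2^q$. By Markov's inequality and a union bound, the maximum is at most $2\sigma^2(q+K'\ln(8N)+\tau)$ with probability at least $1-e^{-\tau}$.
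\end{proof}

\subsection{Proof of Theorem \ref{thm:online}}

In Lemma \ref{lem:local}, the vector $\bm v$ need not come from a linear model. It is therefore enough to choose the predictions so that their own residual satisfies \eqref{eq:test}.

\begin{proof}[Proof of Theorem \ref{thm:online}]
\emph{The potential.} A \emph{test} is a triple $\tau=(\mu,d,\ell)$ with $\mu\in\mathfrak D$ and $d,\ell\in\{1,\ldots,N\}$. Its feature vector $\bm f_{\tau,t}\in\mathbb R^{2(p+1)(d+1)}$ lists the real and imaginary parts of the $t$-th entries of
$$
2^\ell B_\mu(\bm S)^j\bm u^{(c)}\quad\mbox{and}\quad2^\ell B_\mu(\bm S)^j\bm v,\qquad 0\le j\le d,\quad 0\le c<p .
$$
Since $\bm S$ is lower triangular, $\bm f_{\tau,t}$ depends only on $u_0,\ldots,u_t$ and $v_0,\ldots,v_t$, and it is affine in $v_t$. Put
$$
\bm V_{\tau,t}=\sum_{s\le t}\bm f_{\tau,s}\bm f_{\tau,s}^T,\qquad\bm g_{\tau,t}=\sum_{s\le t}(b_s-v_s)\bm f_{\tau,s}.
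$$
With $\bm y$ a standard Gaussian vector, define
\begin{equation}\label{eq:potential}
M_{\tau,t}=\mathsf E_{\bm y}\exp\left(\bm y^T\bm g_{\tau,t}-\tfrac12\bm y^T\bm V_{\tau,t}\bm y\right)
=\frac{\exp\left(\frac12\bm g_{\tau,t}^T(\bm I+\bm V_{\tau,t})^{-1}\bm g_{\tau,t}\right)}{\det(\bm I+\bm V_{\tau,t})^{1/2}} .
\end{equation}
Let $M_t$ be the average of $M_{\tau,t}$ over all tests, so that $M_{-1}=1$.

\emph{The predictor.} For $v\in[c_t-1,c_t+1]$, let $M^\pm(v)$ be the value that $M_t$ takes if $v_t=v$ and $b_t=c_t\pm1$. If $b\in\{c_t-1,c_t+1\}$ is random with mean $v$, then Hoeffding's lemma gives $\mathsf Ee^{h(b-v)}\le e^{h^2/2}$ for all real $h$. Taking $h=\bm y^T\bm f_{\tau,t}$ in \eqref{eq:potential}, we get
\begin{equation}\label{eq:super}
\frac{1+v-c_t}2M^+(v)+\frac{1-v+c_t}2M^-(v)\le M_{t-1}.
\end{equation}
Let $\phi(v)=\ln M^+(v)-\ln M^-(v)$. If $\phi(c_t+1)\ge0$, predict $v_t=c_t+1$. Otherwise, if $\phi(c_t-1)\le0$, predict $v_t=c_t-1$. In the remaining case $\phi$ changes sign, and we use bisection to find $v_t$ with $|\phi(v_t)|\le1/N$. In all three cases \eqref{eq:super} gives $M^\pm(v_t)\le e^{1/N}M_{t-1}$. As $M_t$ is convex in $b_t$, we have $M_t\le e^{1/N}M_{t-1}$ for every admissible $b_t$. Hence $M_{N-1}\le e$.

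\emph{The running time.} There are at most $8N^3$ tests, and the last expression in \eqref{eq:potential} is computable in polynomial time. By Lemma \ref{lem:causal}, each coordinate of the feature vector, viewed as a sequence in $t$, has norm at most
\begin{equation}\label{eq:feature}
2^{\ell+1}\sqrt N(1+H).
\end{equation}
Its slope in $v_t$ is at most $2^\ell$, and $\|(\bm I+\bm V_{\tau,t})^{-1}\|_2\le1$. Differentiating \eqref{eq:potential} shows that each $\ln M_{\tau,t}$ is Lipschitz in $v_t$ with constant $(2^Np(1+H))^C$. The same then holds for $\phi$, so the bisection stops after polynomially many steps.

\emph{The regret.} Fix $\bm x\in\mathfrak E_R$, write $\Gamma=\Gamma(\bm x)$, and let $L=\lceil(C_0+3)\ln(N(1+H)(1+\Gamma))\rceil$. The total loss is at most $4N$, so we may assume that $10^4RL^2\le N$. Apply Theorem \ref{thm:partition} to $X$. For each $i$, the triple $\tau=(\mu_i,d_i,L)$ is a test. Let $\bm V$ and $\bm g$ be its matrix and vector at time $N-1$. From $M_{\tau,N-1}\le8eN^3$ and \eqref{eq:feature}, we obtain
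$$
\bm g^T(\bm I+\bm V)^{-1}\bm g\le2\ln(8eN^3)+\ln\det(\bm I+\bm V)\le Cpd_iL .
$$
Write $\alpha_i$ and $\beta_i$ as polynomials in $B_{\mu_i}$. Since $B_{\mu_i}$ maps the unit disk onto itself, Parseval's identity bounds the Euclidean norms of their coefficients by $\|\alpha_i\|_\infty\le C\sqrt L$ and $\|\beta_i\|_\infty\le C\sqrt L\,\Gamma$. Hence there is a real vector $\bm y$ such that
$$
\re[\bm w_i]_t=\bm y^T\bm f_{\tau,t}\quad\mbox{for all }t,\qquad\|\bm y\|_2\le\xi:=C2^{-L}\sqrt L(1+\Gamma).
$$
The residual $\bm r=\bm b-\bm v$ is real, so
$$
\re\langle\bm r,\bm w_i\rangle=\bm y^T\bm g\le\sqrt{Cpd_iL}\,\left(\bm y^T(\bm I+\bm V)\bm y\right)^{1/2}\le\sqrt{Cpd_iL}\,\left(\|\bm w_i\|_2+\xi\right).
$$
This is \eqref{eq:test} with $\nu=CpL$. The first term in Lemma \ref{lem:local} is at most $CpRL^6$. The other terms are at most $C$, because $\|\bm r\|_2^2\le4N$, $\|\bm u\|_2^2\le NH^2$ and $2^L\ge(N(1+H)(1+\Gamma))^2$.
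\end{proof}

\section{Extension to State Space Predictors and Frequency Domain Data}\label{sec:ext}

Since the input in Theorem \ref{thm:online} is arbitrary, it may contain the past outputs. Consider any real predictor with a hidden state $\bm h_t\in\mathbb R^R$,
\begin{equation}\label{eq:ss}
\bm h_{t+1}=\bm F\bm h_t+\bm Gu_t+\bm kb_t,\qquad s_t=\bm q^T\bm h_t+\bm a^Tu_t .
\end{equation}
The case $\bm k=\bm0$ is a linear dynamical system driven by $\bm u$. The general case includes ARMA and ARMAX predictors and steady-state Kalman filters.

\begin{corollary}[State Space Prediction]\label{cor:ss}
There is a deterministic polynomial time predictor with the following property. Let $|u_t|\le1$ and $|b_t|\le1$ for all $t$. Let \eqref{eq:ss} be any predictor in which $\bm F$ has spectral radius at most $1$ and $\bm F,\bm G,\bm k,\bm q,\bm a,\bm h_0$ have norm at most $\kappa$, where $\kappa\ge1$. Then the regret $\sum_{t<N}\left((b_t-v_t)^2-(b_t-s_t)^2\right)$ is at most
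\begin{enumerate}
\item[(a)] $CpR\ln^6(\kappa N)$, if $\|\bm F^t\|_2\le\kappa$ for all $t\ge0$;
\item[(b)] $CpR^7\ln^6(\kappa N)$, with no further assumption.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:online} with $c_t=0$ and with $p+2$ channels, consisting of $u_t$, of $b_{t-1}$ (where $b_{-1}=0$), and of a unit impulse at time $0$. Then $\bm s=\mathcal A\bm x$, where
$$
\sum_tx_tz^t=\left[\,\bm a^T+z\bm q^T(\bm I-z\bm F)^{-1}\bm G,\quad\bm q^T(\bm I-z\bm F)^{-1}\bm k,\quad\bm q^T(\bm I-z\bm F)^{-1}\bm h_0\,\right].
$$
By Cramer's rule, $\bm x\in\mathfrak E_{R+1}$. Moreover $\Gamma(\bm x)\le\kappa+3\kappa^2\sum_t\|\bm F^t\|_2e^{-t/(4N)}$. In case (a) this is at most $C\kappa^3N$.

In case (b), the Schur form of $\bm F$ is the sum of a diagonal contraction and a strictly upper triangular matrix of norm at most $2\kappa$. Expanding its powers gives $\|\bm F^t\|_2\le\sum_{j<R}\binom tj(2\kappa)^j$. Since $\sum_t\binom tje^{-t/(4N)}\le(5N)^{j+1}$, we get $\ln(1+\Gamma(\bm x))\le CR\ln(\kappa N)$.
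\end{proof}

If the data are random and $s_t$ is the conditional mean of $b_t$ given $u_t$ and the past, then the expected regret equals $\mathsf E\sum_t(v_t-s_t)^2$. In that case the corollary bounds the distance to the optimal filter. Systems with several outputs are handled by predicting each output separately.

The proof of Theorem \ref{thm:main}(a) uses the matrix $\bm S$ only through Lemma \ref{lem:causal}. That lemma also holds for any diagonal matrix whose entries lie in the closed unit disk. We thus obtain the same guarantee for samples of a transfer function at arbitrary points, with arbitrary weights. Here the distance from the poles to the circle enters through its logarithm.

\begin{corollary}[Rational Least Squares]\label{cor:rational}
Let $\zeta_0,\ldots,\zeta_{M-1}$ lie in the closed unit disk, and let $\bm u,\bm b\in\mathbb C^M$, $1\le R\le N$ and $0<\epsilon\le1/2$. In time polynomial in $M$, $N$ and $\ln(1/\epsilon)$, one can compute a rational function $\tilde X$ of degree at most $CR\ln^6(N/\epsilon)$, with no poles in the closed unit disk, such that
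$$
\sum_j|u_j\tilde X(\zeta_j)-b_j|^2\le\sum_j|u_jX(\zeta_j)-b_j|^2+\epsilon\left(\|\bm b\|_2^2+\|X\|_\infty^2\|\bm u\|_2^2\right)
$$
for every rational function $X$ of degree at most $R$ with no poles in $|z|<(1-1/N)^{-1}$.
\end{corollary}
\begin{proof}
Every such $X$ has the form \eqref{eq:X}. Run the greedy algorithm with $p=1$ and $\bm S=\mathrm{diag}(\zeta_j)$, and repeat the proofs of Lemma \ref{lem:local} and Theorem \ref{thm:main}(a) with $\|X\|_\infty$ in place of $\Gamma(\bm x)$.
\end{proof}

\end{document}
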